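\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\def\N{\mathcal N}
\def\E{\mathcal E}
\def\JJ{\mathcal J}
\def\PP{\mathcal P}
\def\V{\mathcal V}
\def\HH{\mathbb H}
\def\FF{\mathbb F}
\def\DD{\mathbb D}
\def\m{\mathfrak m}
\def\ia{\mathfrak a}
\def\iF{\mathfrak f}
\def\g{\mathfrak g}
\def\Seff{S_{\rm eff}}
\def\del{\partial}

\begin{document}

\centerline{\Large\bf Localization of effective actions in}\vspace{.3cm}
\centerline{\Large\bf open superstring field theory: all orders}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
For massless open superstring fields charged under a worldsheet $\N=2$ $R$-symmetry, the quartic effective potential is known to be a sum of two-point functions of auxiliary fields. We prove that, after a field redefinition, the entire tree-level potential has this form, in both the WZW and the $A_\infty$ theory. One of the all-order auxiliary fields is holomorphic. We show that its zeros, subject to a stability condition, lift to solutions of the full equation of motion. With $\N=4$ worldsheet symmetry its zeros are those of its quadratic term. In that case the generalized ADHM constraints, previously established at third order, are necessary and sufficient for a real deformation to be exactly marginal to all orders. This includes the $D3/D(-1)$ system on a four-torus.

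\tableofcontents

\section{Introduction}

The potential of the massless open string fields decides which marginal deformations of a D-brane system can be integrated. Computing it from string field theory is hard, because each order brings new vertices and new moduli integrals.

Maccaferri and Merlano found a large simplification at quartic order, in the WZW theory \cite{Berkovits,loc1} and in the $A_\infty$ theory \cite{EKS,loc2}. Building on \cite{BS,Sen}, they took the weight $\frac12$ matter field to be a sum $V^++V^-$ of operators with $R$-charge $\pm1$, and obtained
\begin{equation}\label{quartic}
\Seff^{(4)}=\tr\Big[\langle \HH^+|\HH^-\rangle+\tfrac14\langle \HH_0|\HH_0\rangle\Big],
\end{equation}
where the auxiliary fields are
\begin{equation}\label{aux}
\HH^\pm=\lim_{\epsilon\to0}V^\pm(\epsilon)V^\pm(-\epsilon),\qquad
\HH_0=\lim_{\epsilon\to0}2\epsilon\,\big(V^+(\epsilon)V^-(-\epsilon)-V^-(\epsilon)V^+(-\epsilon)\big).
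\end{equation}
The equations $\HH^\pm=\HH_0=0$ are the generalized ADHM constraints. Vo\v smera \cite{Vosmera} showed that they are necessary and sufficient for solving the equation of motion to third order; see also \cite{MS}. The mechanism has been extended to the heterotic string \cite{het}, to open-closed couplings \cite{MV} and to closed string orbifolds \cite{SZ}. These analyses stop at the first non-trivial order, and the extension to higher orders is posed as a problem in \cite{loc2,MV}. Instantons have also been expanded perturbatively in the hybrid formalism \cite{BJP}. The all-order constructions of \cite{RS,KO} require locality or finiteness conditions on the marginal operators, which we do not assume.

For the backgrounds specified in section \ref{sec:WZW} we prove the following.

\medskip\noindent{\bf I. Localization.} {\it There are formal coordinates $(u,v)=(V^+,V^-)+O(V^2)$ in which the complete tree-level potential is}
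\begin{equation}\label{main}
\Seff=\tr\Big[\langle \FF^+(u)|\FF^-(u,v)\rangle+\tfrac14\langle \DD(u,v)|\DD(u,v)\rangle\Big].
\end{equation}
{\it Here $\FF^\pm=\HH^\pm+O(V^3)$ and $\DD=\HH_0+O(V^3)$. The field $\FF^+$ depends on $u$ alone, is covariant under the complexified Chan-Paton group, and is given by the recursion \eqref{Sigma}, \eqref{Fdef}.}

\medskip\noindent{\bf II. Flat directions.} {\it Let $u(\lambda)=\lambda u_0+O(\lambda^2)$ be a formal curve with $\FF^+(u(\lambda))=0$. Suppose that $\HH_0(u_0,u_0^\dagger)=0$ and that only multiples of the identity in the Chan-Paton algebra commute with both $u_0$ and $u_0^\dagger$. Then $u_0+u_0^\dagger$ is the leading term of a real solution of the full equation of motion, to all orders in $\lambda$.}

\medskip\noindent{\bf III. Exactness of the ADHM constraints.} {\it If the $\N=2$ algebra extends to a small $\N=4$ algebra, $\FF^+$ and $\HH^+$ generate the same ideal. A real massless field is then the leading term of a real all-order solution if and only if $\HH^\pm=\HH_0=0$.}

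\medskip
All statements concern formal power series. As usual in tree-level string field theory, we take star products, traces and Siegel gauge propagators to be defined order by order and to obey their standard algebraic identities.

The proof rests on the difference between the $R$-charge and the superghost $\phi$-momentum. The BRST charge never raises this difference, and the trace needs two units of it. Unitarity leaves only a short list of massless states that can supply them, so every diagram contains an auxiliary field.

Several ideas come from elsewhere. Separating a holomorphic problem from a complexified gauge transformation is the strategy of Kempf and Ness \cite{KN}. It underlies the description of conformal manifolds in \cite{GKSTW} and the four-dimensional superspace action of \cite{Berkovits}. The similarity transformation of section \ref{sec:charges} is of the type used in the hybrid formalism \cite{hybrid}. The $\N=4$ argument is a worldsheet version of the $\del\bar\del$ method of \cite{GM}, and III is analogous to the quadraticity of deformations of polystable sheaves on K3 \cite{KL,BZ}.

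Section \ref{sec:WZW} defines the effective action. Section \ref{sec:equal} shows how to compute it from any convenient family of string fields, and relates the WZW and $A_\infty$ potentials. Statement I is proved in section \ref{sec:loc}, and II and III in section \ref{sec:flat}. Two OPE computations are given in the appendices.

\section{The WZW theory}\label{sec:WZW}

We consider matter boundary SCFTs which are products of two factors.
\begin{itemize}
\item The first factor is unitary and has a discrete spectrum with finite multiplicities. All its boundary conditions preserve an $\N=2$ algebra $(T,G^\pm,J)$, and the charges $J$ are integers.
\item The second is an $\N=1$ spectator with supercurrent $G_s$, common to all the branes and possibly absent. It may contain time. We keep only its super-Virasoro vacuum module. This subspace is closed under all the operations below, so the truncation is consistent.
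\end{itemize}
We bosonize $\gamma=\eta e^\phi$, and call $n$ the $\phi$-momentum, with $n(e^{k\phi})=k$. We assume that the GSO projection keeps the states with $J+n+F_s$ even, where $F_s$ is the spectator fermion number.

Unitarity gives $h\ge|J|/2$ in the first factor. Let $\mathcal R^k$ be the space of chiral primaries, with $J=k$ and $h=k/2$. Then $\g=\mathcal R^0$ is the Chan-Paton algebra, and $\tr$ is the disk one-point function on it. The massless matter fields lie in $\V^+=\mathcal R^1$ and $\V^-=(\V^+)^\dagger$. Real fields have $V^-=(V^+)^\dagger$. By cyclicity of the two-point function, $\HH_0$ is a moment map:
\begin{equation}\label{moment}
\tr(\varepsilon\,\HH_0)\ \propto\ \tr\langle V^-|[\varepsilon,V^+]\rangle,\qquad \varepsilon\in\g .
\end{equation}
In particular $\tr\HH_0=0$.

The string field $\Phi$ has ghost and picture number zero. Write $\eta$ for $\eta_0$ when it acts on string fields. For $U=e^\Phi$ set
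\begin{equation}
A(U)=U^{-1}QU,\qquad \E(U)=\eta A(U).
\end{equation}
The action is fixed by $S(1)=0$ and
\begin{equation}\label{dS}
dS=\Tr\big[U^{-1}dU\,\E(U)\big],
\end{equation}
with the large Hilbert space trace normalized as in \cite{loc2}. It is invariant under $U\to e^{Q\Lambda}Ue^{\eta\Omega}$. We have the identities
\begin{equation}\label{bianchi}
QA+A^2=0,\qquad Q\E+[A,\E]=0 .
\end{equation}

\subsection{The effective action}

Let $P_0$ project on $\ker L_0$, and let $\bar P_0=1-P_0$. The propagator is $\PP=-\xi_0\frac{b_0}{L_0}\bar P_0$. For $X$ in the small Hilbert space it obeys
\begin{equation}\label{prop}
b_0\bar P_0\,(X-\eta Q\PP X)=0 .
\end{equation}
Up to gauge, the massless part of $\Phi$ is
\begin{equation}
\varphi=c\gamma^{-1}(V^++V^-)+\chi\,x,\qquad \chi=c\del c\,\gamma^{-2},\qquad x\in\g .
\end{equation}
The trace pairs these states non-degenerately with those that can occur in $P_0\E$, namely $c\del c\,e^{-\phi}\V^\mp$ and $c\eta\,\g$.

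We put $\Phi=\varphi+\rho$ with $\rho\in{\rm Im}\,\PP$, and extremize over $\rho$ to obtain $\hat S(V,x)$. Since $\eta Q\chi$ is a non-zero multiple of $c\eta$, the quadratic part of $\hat S$ is a non-zero multiple of $\tr x^2$. Thus $x$ is the Nakanishi-Lautrup field \cite{BS,EMSV}, and extremizing over it defines $\Seff(V)$. By the projector condition of \cite{loc1,loc2}, $x$ has no source of order $V^2$. Hence $\Seff$ starts with \eqref{quartic}.

Our string fields will be power series in finitely many parameters. We write $\m$ for the ideal of series without constant term, and $(X)$ for the ideal generated by the components of $X$. We write $X\in\ia$ if $(X)\subset\ia$. We shall often use Nakayama's lemma: $\ia\subset\mathfrak b+\m\ia$ implies $\ia\subset\mathfrak b$.

Call $U$ {\it reduced} if $\bar P_0\E\in\m\,(\E)$. In that case $(\E)=(P_0\E)$. By \eqref{bianchi},
\begin{equation}
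\bar P_0\E=Q\frac{b_0}{L_0}\bar P_0\E-\frac{b_0}{L_0}\bar P_0[A,\E],
\end{equation}
so $U$ is reduced whenever $b_0\bar P_0\E\in\m\,(\E)$. By \eqref{dS} this holds at the extremum in $\rho$. There we also have $\del\hat S\equiv P_0\E$ modulo $\m\,(\E)$, using the pairing above. Critical points of $\Seff$ therefore give solutions of the full equation $\E=0$.

\section{Equality of the effective actions}\label{sec:equal}

The fields constructed below are not in the gauge which defines $\hat S$. The next lemma shows that this costs only a field redefinition. Its last step is Tougeron's argument in singularity theory; see \cite{GLS}.

\medskip\noindent{\bf Lemma.} {\it Let $U=\exp(\varphi_0+O(\m^2))$ be reduced, with $\varphi_0\in\m$ massless, and let $\ia=(\E(U))$. There is a massless field $\varphi=\varphi_0+O(\m^2)$ such that}
\begin{equation}\label{compare}
\hat S(\varphi)=S(U),\qquad \del\hat S(\varphi)\equiv P_0\E(U)\pmod{\m\ia}.
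\end{equation}

\noindent{\it Proof.} From $\{\eta,\xi_0\}=1$ and $\{Q,b_0\}=L_0$, any $\Phi$ is the sum of a massless field, an element of ${\rm Im}\,\PP$, and $Q$-exact and $\eta$-exact terms. Order by order we can therefore gauge transform $U$ to $\exp(\varphi_1+\rho_1)$ with $\rho_1\in{\rm Im}\,\PP$. This leaves $S$ unchanged and changes $\E$ by an element of $\m\ia$.

Since $U$ is reduced, the gradient of $S$ along ${\rm Im}\,\PP$ lies in $\m\ia$. The propagator inverts the kinetic term on that space, so $\rho_1$ differs from the extremum by an element of $\m\ia$. It follows that
\[
S(U)-\hat S(\varphi_1)\in\m^2\ia^2,\qquad \del\hat S(\varphi_1)\equiv P_0\E(U)\pmod{\m\ia}.
\]
The derivatives $s_a=\del_a\hat S(\varphi_1)$ thus generate $\ia$, and $S(U)-\hat S(\varphi_1)=\epsilon^{ab}s_as_b$ with $\epsilon^{ab}\in\m^2$.

Write $\hat S(\varphi_1+y)-\hat S(\varphi_1)=y^as_a+y^ay^bM_{ab}(y)$ and try $y^a=w^{ab}s_b$. It suffices to solve
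\[
w^{ab}+w^{ca}w^{db}M_{cd}(y)=\epsilon^{ab},
\]
which is done by iteration and gives $w\in\m^2$. Then $\varphi=\varphi_1+y$ satisfies \eqref{compare}. \hfill$\square$

\medskip
The $A_\infty$ action is the WZW action evaluated at $\Phi=\xi_0(\Psi+O(\Psi^2))$, for an invertible redefinition of the small Hilbert space field $\Psi$ \cite{EOT}. The two equations of motion are then related by a Jacobian of the form $\pm1+O(\Psi)$.

Now integrate out the massive part of $\Psi$ in Siegel gauge. The $A_\infty$ Bianchi identity shows, as above, that the corresponding $U$ is reduced. By the lemma, the two functions $\hat S$ differ by a change of the coordinates $(V,x)$. By uniqueness in the splitting lemma \cite{GLS}, the two functions $\Seff$ differ by a change of the coordinates $V$. The equality of \cite{loc2} thus extends to all orders up to field redefinition, as anticipated in \cite{MV}. From now on we work in the WZW theory.

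\section{Localization to all orders}\label{sec:loc}

\subsection{Conserved charges}\label{sec:charges}

Split the BRST charge as
\begin{equation}
Q=Q_0+Q_++Q_-+Q_s+Q_2,\qquad Q_\pm=\oint\gamma G^\pm,\quad Q_s=\oint\gamma G_s,\quad Q_2=-\oint\gamma^2b,
\end{equation}
where $Q_0$ contains the terms with $c$, and $\oint$ includes $dz/2\pi i$. Define
\begin{equation}
\delta_\pm=\pm J-n .
\end{equation}
These charges are additive under the star product. They commute with $\eta$, $\xi_0$, $b_0$ and $L_0$. The five terms of $Q$ carry
\[
(\delta_+,\delta_-)=(0,0),\quad(0,-2),\quad(-2,0),\quad(-1,-1),\quad(-2,-2),
\]
so $Q$ raises neither charge. A disk correlator needs $J=0$ and $n=-2$, which gives the selection rule
\begin{equation}\label{select}
\Tr X=0\quad\text{if $X$ has $\delta_+\le0$, or if $X$ has $\delta_-\le0$.}
\end{equation}

Let $\Pi$ project on $\delta_+\ge1$, and let $\bar\Pi=1-\Pi$. We need the massless states in the image of $\Pi$ at picture zero. The lowest superghost state with momentum $n$ is $\gamma^n$, of weight $-n/2$, also for negative $n$. The $bc$ weight is at least $-1$. Hence, if $h_s$ is the spectator weight,
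\begin{equation}\label{bound}
L_0\ \ge\ \tfrac12\delta_+-1+h_s .
\end{equation}
For $\delta_+\ge3$ this is positive. For $\delta_+=1$ the GSO projection forces $h_s\ge\frac32$, so it is again positive. For $\delta_+=2$ it is saturated only by $c\gamma^{k-2}\mathcal R^k$ and $c\del c\,\gamma^{k-2}\mathcal R^k$. The image of $P_0\Pi$ is therefore
\begin{equation}\label{list}
\begin{array}{ll}
\text{ghost number 0:}&\quad c\gamma^{-1}\V^+\ \oplus\ \chi\,\g,\\[2pt]
\text{ghost number 1:}&\quad c\,\mathcal R^2\ \oplus\ c\del c\,\gamma^{-1}\V^+ .
\end{array}
\end{equation}

A further charge distinguishes the two summands in the second line. Let
\begin{equation}
R=\oint c\gamma^{-1}G^-,\qquad \JJ=e^RJ_0e^{-R}=J_0+R .
\end{equation}
The operator $R$ is the zero mode of a weight one primary. It is a derivation of the star product, and it commutes with $L_0$ and $\delta_+$. It is nilpotent at fixed level and ghost number. So $\JJ$ is an additive charge with integer eigenvalues. In appendix \ref{app:A} we show that
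\begin{equation}\label{Jrule}
Q\ \text{changes $\JJ$ by $0$ or $+1$},\qquad b_0\ \text{changes $\JJ$ by $0$ or $-1$}.
\end{equation}
The zero of $c(z)c(0)$ cancels the simple pole of $G^-$ with a chiral primary. Hence $R$ annihilates the states \eqref{list}, and on them $\JJ=J$.

\subsection{The holomorphic factor}

For $u\in\V^+$ let $\Sigma_1=c\gamma^{-1}u$. Then
\begin{equation}\label{QSigma}
Q\Sigma_1=-\gamma u-c\,G^-_{-1/2}u=-e^R(\gamma u),
\end{equation}
which has $\delta_+=0$. Define $\Sigma(u)$ recursively by
\begin{equation}\label{Sigma}
\Sigma=\Sigma_1-\frac{b_0}{L_0}\bar P_0\,\Pi\,N(\Sigma),\qquad N(\Sigma)=e^{-\Sigma}Qe^\Sigma-Q\Sigma .
\end{equation}
By induction on the order, $\Sigma$ has $\delta_-\le0$ and $\JJ\ge1$. For the second property, note that $N$ is at least quadratic, so it has $\JJ\ge2$, and $b_0$ lowers $\JJ$ by at most one.

The list \eqref{list} then allows only one kind of massless component in $\Pi N$:
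\begin{equation}\label{Fdef}
P_0\Pi\,N(\Sigma)=c\,\FF^+(u),\qquad \FF^+(u)=\sum_aF_a(u)\,O_a\in\mathcal R^2 ,
\end{equation}
where $O_a$ is a basis. This defines $\FF^+$. It is covariant under $u\to e^hue^{-h}$ for $h\in\g$, because every operation in \eqref{Sigma} is. By \eqref{bound} the image of $\Pi$ has no negative weights, so at second order $P_0\Pi$ extracts the leading OPE in $\frac12[Q\Sigma_1,\Sigma_1]$. This gives $\FF^+=\HH^++O(u^3)$. We write $\iF=(\FF^+)$.

Now split
\begin{equation}
e^{-\Sigma}Qe^\Sigma=a+\sigma,\qquad a=\bar\Pi a,\qquad\sigma=\Pi\sigma .
\end{equation}
Since $Q$ does not raise $\delta_+$, we have $\Pi Q=\Pi Q\Pi$. Also $\{\Pi Q,b_0\}=\Pi L_0$. Equation \eqref{Sigma} then gives $P_0\sigma=c\,\FF^+$ and $b_0\bar P_0\sigma=0$. The first identity in \eqref{bianchi}, together with $\Pi(a^2)=0$, gives $\Pi Q\sigma=-\Pi(a\sigma+\sigma a+\sigma^2)$. Therefore
\begin{equation}
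\sigma=c\,\FF^+-\frac{b_0}{L_0}\bar P_0\Pi\,(a\sigma+\sigma a+\sigma^2).
\end{equation}
Iterating this equation, we find
\begin{equation}\label{sigma}
\sigma=\sum_aF_a\,(c\,O_a+\sigma_a),\qquad \sigma_a\in\m,\qquad P_0\sigma_a=0 .
\end{equation}
The whole part of the connection with positive $\delta_+$ is proportional to $\FF^+$.

\subsection{The remaining factors}

For $v\in\V^-$ the field $\Theta_1=c\gamma^{-1}v$ has $\delta_+=0$. Define $\Theta(u,v)$ recursively by
\begin{equation}
\Theta=\Theta_1-\PP\,\bar\Pi\big(\E(e^\Sigma e^\Theta)-\eta Q\Theta\big).
\end{equation}
Then $\Theta$ has $\delta_+\le0$, and \eqref{prop} gives $b_0\bar P_0\bar\Pi\,\E(e^\Sigma e^\Theta)=0$. The connection is
\begin{equation}\label{conn}
A(e^\Sigma e^\Theta)=e^{-\Theta}\sigma e^\Theta+\big(e^{-\Theta}ae^\Theta+e^{-\Theta}Qe^\Theta\big),
\end{equation}
and the bracket has $\delta_+\le0$. Using \eqref{sigma} and $\eta(c\,O_a)=0$, we conclude that $\Pi\,\E(e^\Sigma e^\Theta)\in\m\iF$.

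To solve the massive equations that remain, set
\begin{equation}
U=e^\Sigma e^\Theta e^\rho,\qquad \rho=-\PP\big(\E(U)-\eta Q\rho\big).
\end{equation}
The recursion gives $\rho\in\m\iF$ and $b_0\bar P_0\E(U)=0$. In particular $U$ is reduced.

We compute $S(U)$ by integrating \eqref{dS}, switching on one factor at a time. The first factor has $\delta_-\le0$, so $S(e^\Sigma)=0$ by \eqref{select}. For the second factor, \eqref{select} removes the bracket in \eqref{conn} and leaves
\begin{equation}
S(e^\Sigma e^\Theta)=\int_0^1dt\,\Tr\big[\Theta\,\eta(e^{-t\Theta}\sigma e^{t\Theta})\big]=\Tr\big[\sigma\,(\eta e^\Theta)e^{-\Theta}\big].
\end{equation}
The third factor adds an element of $\m^3\iF$, because $\rho\in\m\iF$ and $\E\in\m^2$. Substituting \eqref{sigma}, we obtain
\begin{equation}\label{SU}
S(U)=\sum_aF_a\,\alpha_a,\qquad \alpha_a=\tfrac12\Tr\big[c\,O_a\,[\Theta_1,\eta\Theta_1]\big]+O(\m^3).
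\end{equation}
For the leading term we used $\Tr[c\,O_a\,\eta\Theta]=0$ and $\Tr[\sigma_a\,\eta\Theta_1]=0$. This term is a three-point function of weight zero primaries. It equals $k_1\tr\langle O_a|\HH^-(v)\rangle$, where $k_1$ is a background-independent ghost correlator.

\subsection{Completing the square}

Apply the lemma of section \ref{sec:equal} to $U$. It gives
\[
V=(u,v)+O(\m^2),\qquad x_0=O(\m^2),\qquad \hat S(V,x_0)=S(U).
\]
The first equation makes $(u,v)$ coordinates on the space of massless fields. Put $\mu=\del_x\hat S(V,x_0)\in\g$. The Hessian in $x$ is non-degenerate, so the extremum in $x$ differs from $x_0$ by a series proportional to $\mu$. Hence
\begin{equation}\label{square}
\Seff=\sum_aF_a\alpha_a+\tr(\mu\,K\mu).
\end{equation}
Here $K$ is a symmetric operator on $\g$, whose constant term $K_0$ is a universal non-zero number. Moreover
\begin{equation}\label{ideal}
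\ia=(\E(U))=(\mu,\del\Seff).
\end{equation}

By \eqref{compare}, the leading term of $\mu$ is proportional to the $c\eta$ component of $\E(U)$ at second order. The terms quadratic in $\Sigma_1$ have $J\ge1$, and those quadratic in $\Theta_1$ have $J\le-1$. So only $\eta[Q\Sigma_1,\Theta_1]$ contributes. The OPE of $\gamma u$ with $ce^{-\phi}v$ then gives a universal multiple of $\HH_0$, as in \cite{loc1,MV}.

The quartic part of \eqref{square} is therefore $k_1\tr\langle\HH^+|\HH^-\rangle+k_2\tr\langle\HH_0|\HH_0\rangle$, with $k_1$ and $k_2$ independent of the background. Our change of coordinates does not affect the quartic term, so this must equal \eqref{quartic}. The two structures are independent for a stack of branes on $T^4$. Hence $k_1=1$ and $k_2=\frac14$.

Define $\FF^-$ by $\tr\langle O_a|\FF^-\rangle=\alpha_a$. Define $\DD$ as the multiple of $(K/K_0)^{1/2}\mu$ whose leading term is $\HH_0$. Then \eqref{square} becomes \eqref{main}, which proves I.

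\subsection{The trace of the D-term}

Complexified gauge transformations can adjust only the traceless part of $\DD$. We therefore need one more identity, which controls $\tr\DD$.

Let $\Tr_O$ be the trace with a weight zero primary $O$ inserted at the midpoint. As for the observables of \cite{HI}, it is cyclic, and $Q$ and $\eta$ can be integrated by parts onto $O$. Consider
\begin{equation}
\tau(U)=\Tr_\chi\E(U)=-\Tr_{\eta\chi}A(U).
\end{equation}
With $\theta=U^{-1}dU$, the variation of $A$ is $Q\theta+[A,\theta]$. Since $Q\eta\chi\propto c\eta$, the variation of $\tau$ is proportional to $\Tr_{c\eta}\theta$.

The operator $c\eta$ has $\delta_\pm=0$, so the rule \eqref{select} applies to $\Tr_{c\eta}$ as well. Thus $\tau$ does not change when we switch on $\Sigma$ or $\Theta$. Only $\rho$ contributes, and $\tau(U)\in\iF$.

On the other hand $U$ is reduced, so $\tau(U)\equiv\Tr_\chi P_0\E$ modulo $\m\ia$. The only massless state seen by $\chi$ is $c\eta$, and their two-point function is non-zero. By \eqref{compare}, $\tau(U)$ is a non-zero multiple of $\tr\mu$ modulo $\m\ia$. With \eqref{ideal}, this proves
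\begin{equation}\label{trace}
\tr\DD\ \in\ (\FF^+)+\m\,(\DD,\del\Seff).
\end{equation}

\section{Flat directions and generalized ADHM constraints}\label{sec:flat}

\subsection{Lifting holomorphic solutions}

The potential is real, so complex conjugation of \eqref{main} gives a second exact form of it. In that form the role of $u$ is played by its conjugate $\bar u=V^-+O(V^2)$. The role of $\FF^+(u)$ is played by its conjugate $\bar\FF(\bar u)$, and we call the new D-term $\DD'$. It obeys the conjugate of \eqref{trace}. We use $(u,\bar u)$ as independent coordinates.

We prove a slightly more general version of II, which allows complex fields. Take curves $u(\lambda)=\lambda u_0+\dots$ and $\bar u(\lambda)=\lambda\bar u_0+\dots$ with
\begin{equation}
\FF^+(u(\lambda))=0,\qquad \bar\FF(\bar u(\lambda))=0,\qquad \HH_0(u_0,\bar u_0)=0 .
\end{equation}
For traceless $h\in\g$ consider the family
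\begin{equation}\label{family}
u=e^hu(\lambda)e^{-h},\qquad \bar u=e^{-h}\bar u(\lambda)e^h .
\end{equation}
Along it, $\HH_0=\lambda^2(\Delta h+O(h^2)+O(\lambda))$, where $\Delta$ is a linear operator on traceless elements. We assume that $\Delta$ is invertible.

This assumption holds under the hypotheses of II. For $\bar u_0=u_0^\dagger$ and hermitian $h$, equation \eqref{moment} gives $\tr(h\Delta h)\propto\|[h,u_0]\|^2$. The right-hand side vanishes only if $h$ commutes with $u_0$ and $u_0^\dagger$.

By covariance, both F-terms vanish on the whole family \eqref{family}. There we have, exactly,
\begin{equation}\label{onfamily}
\Seff=\tfrac14\tr\langle\DD|\DD\rangle=\tfrac14\tr\langle\DD'|\DD'\rangle .
\end{equation}
The function $\lambda^{-4}\Seff$ is a power series in $(\lambda,h)$. At $\lambda=0$ it has a non-degenerate critical point at $h=0$. The formal implicit function theorem gives a unique critical point $h(\lambda)=O(\lambda)$.

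Evaluate everything at $h(\lambda)$, and let $\mathfrak d=(\DD,\DD')\subset\mathbb C[[\lambda]]$. We make three observations.
\begin{enumerate}
\item Differentiate \eqref{main} in $\bar u$ at fixed $u$. Since $\FF^+(u)=0$ and $\del\DD=O(\lambda)$, the result lies in $\lambda\mathfrak d$. The conjugate form gives the same conclusion for the derivative in $u$. Hence $\del\Seff\in\lambda\mathfrak d$.
\item By \eqref{trace} and its conjugate, $\tr\DD$ and $\tr\DD'$ lie in $\lambda\mathfrak d$.
\item By \eqref{onfamily}, stationarity in $h$ reads $\tr\langle\DD|\del_h\DD\rangle=0$, where $\del_h\DD=\lambda^2(\Delta+O(\lambda))$. As $\Delta$ is invertible, the traceless part of $\DD$ lies in $\lambda\mathfrak d$. The same holds for $\DD'$.
\end{enumerate}
The last two observations give $\mathfrak d\subset\lambda\mathfrak d$, so $\mathfrak d=0$. The first then gives $\del\Seff=0$. By section \ref{sec:WZW} we have a solution of the full equation of motion,
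\begin{equation}
\Phi=\lambda\,c\gamma^{-1}(u_0+\bar u_0)+O(\lambda^2).
\end{equation}
If $\bar u(\lambda)=u(\lambda)^\dagger$, uniqueness makes $h(\lambda)$ hermitian, and the solution is real. This proves II.

The hypothesis on $\FF^+$ can sometimes be checked from the OPE alone. Suppose that $\HH^+(u_0)=0$ and that the differential of $\HH^+$ at $u_0$ maps onto $\mathcal R^2$. Then
\[
\lambda^{-2}\,\FF^+\big(\lambda(u_0+y)\big)=\HH^+(u_0+y)+O(\lambda),
\]
and the implicit function theorem supplies the required curve. This includes every background with $\mathcal R^2=0$.

\subsection{$\N=4$ backgrounds}

Suppose now that the boundary conditions preserve a small $\N=4$ algebra, with additional supercurrents $\tilde G^\pm$. In the conventions of \cite{BV}, $(T,\tilde G^\pm,J)$ is a second $\N=2$ algebra. The product $\tilde G^+G^-$ is regular, and the singular part of $\tilde G^+(z)G^+(w)$ is proportional to $2J^{++}/(z-w)^2+\del J^{++}/(z-w)$. Define
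\begin{equation}
\tilde Q=\oint\gamma\,\tilde G^+ .
\end{equation}
This is a nilpotent derivation which commutes with $R$, $L_0$ and $\delta_+$, and anticommutes with $b_0$. It also anticommutes with $Q$. Indeed $\{Q_0,\tilde Q\}$ and $\{Q_+,\tilde Q\}$ are the integrals of the total derivatives of $c\gamma\tilde G^+$ and $\gamma^2J^{++}$, and the other terms have regular OPE.

A state with $h=J/2$ is chiral primary for both $\N=2$ algebras. So $\tilde Q$ annihilates the states \eqref{list}, and in particular $\Sigma_1$ and $Q\Sigma_1$.

Work modulo the ideal $(\HH^+)$. In appendix \ref{app:B} we show that $[Q\Sigma_1,\Sigma_1]$ is then $\tilde Q$-exact. We claim that $\Sigma-\Sigma_1$ and $N(\Sigma)$ are $\tilde Q$-exact as well.

Assume this for $\Sigma-\Sigma_1$ up to some order. Each term of $N(\Sigma)$ at the next order is a nested commutator of $\tilde Q$-closed fields. It contains either $\Sigma-\Sigma_1$, its $Q$-variation, or $[Q\Sigma_1,\Sigma_1]$. It is therefore exact. By \eqref{Sigma}, so is the next term of $\Sigma$, which proves the claim.

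Writing $N(\Sigma)=\tilde QW$, we find
\begin{equation}
c\,\FF^+=P_0\Pi\,\tilde QW=\tilde Q\,P_0\Pi W=0,
\end{equation}
because $P_0\Pi W$ lies in the first line of \eqref{list}. Thus $\FF^+\in(\HH^+)$. Since $\HH^+$ is homogeneous quadratic and $\FF^+-\HH^+=O(u^3)$, the difference lies in $\m\,(\HH^+)$. Nakayama's lemma gives
\begin{equation}
(\FF^+)=(\HH^+).
\end{equation}

Now let $u_0+u_0^\dagger$ satisfy the generalized ADHM constraints. The elements of $\g$ that commute with $u_0$ and $u_0^\dagger$ form a $*$-algebra. Choose minimal orthogonal projectors $p_i$ in it, with $\sum_ip_i=1$. The string fields $p_i\Phi p_i$ describe a background of the same type. In that background, the straight line $\lambda\,p_iu_0p_i$ satisfies all the hypotheses of II and so gives a solution. Products between different blocks vanish, so the sum of these solutions is a solution.

Conversely, by the lemma of section \ref{sec:equal}, the leading term of any solution is a critical point of \eqref{quartic}. For real fields this implies $\HH^\pm=\HH_0=0$ \cite{Vosmera}: a homogeneous polynomial vanishes at its critical points, and \eqref{quartic} is a definite form in the auxiliary fields. This proves III.

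\subsection{The $D3/D(-1)$ system}

Take $N$ Euclidean $D3$ branes wrapping $T^4$, and $k$ $D(-1)$ branes on them, at zero $B$-field. The six transverse directions are spectators. The $T^4$ factor has a discrete spectrum and $\N=4$ symmetry, so III applies.

In the usual complex variables, and after rescaling the fields, the two sets of constraints found in \cite{loc2} are
\begin{align}
[B_1,B_2]+IK&=0,& \textstyle\sum_i[B_i,B_i^\dagger]+II^\dagger-K^\dagger K&=0,\\
[C_1,C_2]-KI&=0,& \textstyle\sum_i[C_i,C_i^\dagger]+KK^\dagger-I^\dagger I&=0 .
\end{align}
Here $B_i$ are the instanton positions, $C_i$ are the constant gauge fields on the $D3$ branes, and $I$, $K$ are the stretched strings. Every solution of these equations is an exactly marginal direction to all orders.

For example, with $N=k=2$ and Pauli matrices $\tau_a$, a solution is
\begin{equation}
I=r\,\mathbf 1,\qquad K=r\,\tau_3,\qquad B_1=C_1=\frac r{\sqrt2}\,\tau_1,\qquad B_2=-C_2=\frac{ir}{\sqrt2}\,\tau_2,\qquad r\in\mathbb R .
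\end{equation}
Only the identity commutes with these matrices. They describe two instantons of finite size $r$, and this size is a modulus to all orders.

\section{Conclusions}

The localized form of the quartic potential holds for the whole tree-level potential, once the auxiliary fields are corrected. The corrections contain propagators, so the moduli integrals have not disappeared. What the formula shows is that, at stable points, the vanishing of one holomorphic function is enough to solve all the equations of motion. With $\N=4$ symmetry that condition is the quadratic one.

Some questions remain. We have not studied convergence. Our assumption of a discrete spectrum excludes instantons on a non-compact $\mathbb R^4$. For general $\N=2$ backgrounds, II is only a sufficient condition: we have not shown that $\FF^-$ can be replaced by the conjugate of $\FF^+$, which would give positivity of the potential. Finally, appendix \ref{app:A} suggests that $\FF^+$ is the Maurer-Cartan map of the open topological string. We have neither proved nor used this identification.

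\appendix
\section{The similarity transformation}\label{app:A}

We normalize
\begin{equation}
G^+(z)G^-(w)\sim\frac{\hat c}{(z-w)^3}+\frac{J}{(z-w)^2}+\frac{T+\frac12\del J}{z-w}.
\end{equation}
Let $g=\gamma^{-1}G^-$. This is a weight two primary with regular self-OPE, and $R=\oint cg$. The residue of $\gamma G^+(z)\,g(w)$ is
\begin{equation}
t=T+\tfrac12\del J+J\,\frac{\del\gamma}{\gamma}+\frac{\hat c}2\,\frac{\del^2\gamma}{\gamma}.
\end{equation}
From the $\N=2$ algebra, $t(z)g(w)\sim2g/(z-w)^2+\del g/(z-w)$.

We also have $\{Q_2,c\}=-\gamma^2$, $\{Q_0,c\}=c\del c$ and $\{Q_0,g\}=c\del g+2\del c\,g$. These relations give
\begin{gather}
[Q_2,R]=-Q_-,\qquad [Q_-,R]=[Q_s,R]=0,\qquad [Q_0,R]=-\oint c\del c\,g,\\
[Q_+,R]=-\oint c\,t,\qquad [[Q_+,R],R]=2\oint c\del c\,g .
\end{gather}
All further commutators with $R$ vanish. In $e^{-R}Qe^R=Q+[Q,R]+\frac12[[Q,R],R]$ the terms with $J=-1$ cancel, leaving
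\begin{equation}
e^{-R}Qe^R=Q_++\Big(Q_0-\oint c\,t+Q_s+Q_2\Big).
\end{equation}
The first term is the BRST charge of the twisted $\N=2$ theory and has $J=1$. The bracket has $J=0$. Similarly,
\begin{equation}
e^{-R}b_0e^R=b_0+\oint z\,g(z),
\end{equation}
whose two terms have $J=0$ and $J=-1$. Conjugating back by $e^R$ gives \eqref{Jrule}.

\section{The product of two chiral fields in $\N=4$ backgrounds}\label{app:B}

We show that $Q\Sigma_1*\Sigma_1$ and $\Sigma_1*Q\Sigma_1$ are $\tilde Q$-exact, up to terms linear in $\HH^+$.

The automorphism $e^R$ commutes with $\tilde Q$ and fixes $\Sigma_1$. By \eqref{QSigma}, we may therefore replace $Q\Sigma_1$ by $Y=\gamma u$. Also $\Sigma_1=c\gamma^{-2}Y$, and the factor $c\gamma^{-2}$ anticommutes with $\tilde Q$ and has regular OPE with $Y$.

The star product of two weight zero primaries is obtained by inserting them at two fixed boundary points and acting with an exponential of total Virasoro generators \cite{RZ}. These generators commute with $\tilde Q$. It is thus enough to study the local product
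\begin{equation}
Y(y)Y(0)=\sum_{\ell\ge0}y^\ell\,Y_\ell,\qquad Y_0=\gamma^2\,\HH^+ .
\end{equation}
There are no negative powers, because matter operators with $J=2$ have $h\ge1$.

Let $Z=\tilde G^-_{-1/2}u$. The second $\N=2$ algebra gives $\tilde G^+_{-1/2}Z=\del u$ and $\tilde G^+_{1/2}Z=u$. Hence $\tilde QZ=\del Y$, while $\tilde QY=0$. Expanding $Z(y)Y(0)=\sum_\ell y^{\ell-1}Z_\ell$ and comparing powers of $y$, we find $\tilde QZ_\ell=\ell\,Y_\ell$. Therefore
\begin{equation}
Y(y)Y(0)=\gamma^2\,\HH^++\tilde Q\sum_{\ell>0}\frac{y^\ell}{\ell}\,Z_\ell ,
\end{equation}
where the sum converges wherever the OPE does. This is the required statement.

\end{document}
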